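\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\G}{\mathbb G}
\newcommand{\Ox}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\M}{\mathbf M}
\newcommand{\ul}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
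\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{parag}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{theorem}

\title{The Essential Image of the Logarithmic Cartier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fersi proved that the logarithmic Cartier transform of a log smooth scheme over a perfect field is fully faithful on quasi-coherent crystals. We determine its essential image. A crystal lies in it if and only if, for every logarithmic vector field with zero scheme $Z$, the residue is nilpotent on $\Tor_0(-,\Ox_Z)$ and $\Tor_1(-,\Ox_Z)$. No finiteness condition and no global lifting are needed. We deduce this from a theorem giving full faithfulness and the essential image modulo $p^n$ for an arbitrary morphism of fine logarithmic schemes, and we prove a version for complexes. We also decide when the transform is an equivalence. In Fersi's situation, if the logarithmic structure is not trivial, there is no equivalence at all between the two categories of crystals.
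\end{abstract}

\tableofcontents

\section{Introduction}

\begin{parag}
Let $k$ be a perfect field of characteristic $p>0$ and $W$ its ring of Witt vectors. Oyama \cite{Oy} expressed the Cartier transform of Ogus and Vologodsky \cite{OV} as an equivalence between two categories of crystals attached to a smooth $k$-scheme, and Xu \cite{Xu} lifted it modulo $p^n$. Fersi \cite{F2} constructed the corresponding functor
$$C^*:\cC^{\mathrm{qcoh}}(X'/\fS)\to\ul\cC^{\mathrm{qcoh}}(X/\fS)$$
for a log smooth morphism $X\to S$ with exact relative Frobenius $F:X\to X'$. The main theorem of that article (\cite{F2} 1.9) says that $C^*$ is fully faithful when $\fS=\Spf W$ has the trivial logarithmic structure. Essential surjectivity is left open there. The sequel \cite{F3} obtains an equivalence after replacing both categories by categories of indexed crystals. Here we keep the original categories and find out which crystals are Cartier transforms.
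\end{parag}

\begin{parag}\label{setting}
We work in a more general setting. Let $\fS$ be any fine logarithmic $p$-adic formal scheme, $S$ its reduction modulo $p$, and $X\to S$ any morphism of fine logarithmic schemes. For a logarithmic scheme $T$ of characteristic $p$, let $\ul T\subset T$ be the strict closed subscheme defined by the kernel of Frobenius.

Let $\cE(X'/\fS)$ (resp.\ $\ul\cE(X/\fS)$) be the category of pairs $(\fT,u)$, where $\fT$ is an affine fine logarithmic $p$-adic formal $\fS$-scheme flat over $\Z_p$, with reduction $T$, and $u:T\to X'$ (resp.\ $u:\ul T\to X$) is an $S$-morphism. Fix $n\ge1$. A \emph{crystal} $E$ is a family of $\Ox(\fT)/p^n$-modules $E_\fT$ with transitive base change isomorphisms. We call this the \emph{module case}. In the \emph{derived case}, we use instead objects of the derived $\infty$-categories and derived base change. In either case we get categories $\cC_n(X'/\fS)$ and $\ul\cC_n(X/\fS)$ and a functor
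$$C^*:\cC_n(X'/\fS)\to\ul\cC_n(X/\fS),$$
recalled in \ref{rho}. Objects of its essential image are called \emph{Cartier transforms}. Under the assumptions of \cite{F2}, for $n=1$ and in the module case, these are the categories and the functor of that article (\ref{compare}).

Let $(\fT,u)$ be an object of $\ul\cE(X/\fS)$ and let $\mu_p$ act on the logarithmic formal $\fS$-scheme $\fT$. Since $\ul{\mu_p\times T}=\ul T$, the action map is a morphism of $\ul\cE(X/\fS)$. So $E_\fT$ is $\mu_p$-equivariant for every crystal $E$. Let $T^{\mu_p}$ be the fixed locus in the underlying scheme of $T$.
\end{parag}

\begin{theorem}[\ref{proofA}]\label{A}
In both the module and the derived case, $C^*$ is fully faithful. A crystal of modules $E$ is a Cartier transform if and only if, for every object $(\fT,u)$ of $\ul\cE(X/\fS)$ and every action of $\mu_p$ on $\fT$, the group $\mu_p$ acts trivially on
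$$\Tor_j^{\Ox(\fT)/p^n}\bigl(E_\fT,\Ox(T^{\mu_p})\bigr)\qquad\text{for }j=0,1.$$
For a derived crystal whose values are bounded above, the same criterion holds with all $j\in\Z$.
\end{theorem}

\begin{parag}\label{hypL}
In particular, the derived functor $C^*$ preserves the cohomology $R\Hom(\Ox,-)$. The criterion can be read from a connection under the following assumption.
\begin{itemize}
\item[$(L)$] The morphism $X\to S$ is log smooth, and the log smooth liftings $\fU$ over $\fS$ of affine étale $X$-schemes $U$ are flat over $\Z_p$.
\end{itemize}
Such liftings exist and are unique up to isomorphism (\cite{Kat} 3.14). For a log smooth morphism, $(L)$ holds if $\fS$ is log flat over $W$, as in \cite{F2}. It also holds if $\fS$ is flat over $\Z_p$ and $X\to S$ is integral (\cite{Kat} 4.5), which covers semistable reduction.

A crystal $E$ of $\ul\cC_n(X/\fS)$ gives a logarithmic connection on $E_\fU$. For a logarithmic derivation $\partial$ of $\fU/\fS$, let $Z(\partial)\subset U$ be defined by the ideal generated by $\partial(\Ox_U)$. For every $\Ox(Z(\partial))$-algebra $\kappa$, the operator $\nabla_\partial$ induces a linear endomorphism $\Res_\partial$ of $\Tor_j^{\Ox(\fU)/p^n}(E_\fU,\kappa)$ (\ref{residue}). For $j=0$ it is the usual residue.
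\end{parag}

\begin{theorem}[\ref{proofB}]\label{B}
Assume $(L)$. For a crystal of modules $E$ of $\ul\cC_n(X/\fS)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is a Cartier transform.
\item[(b)] For all $\fU$, $\partial$ and $\kappa$, we have $\Res_\partial^p=0$ on $\Tor_j(E_\fU,\kappa)$ for $j=0,1$.
\item[(c)] For all $\fU$ and $\partial$, $\Res_\partial$ is nilpotent on $\Tor_j(E_\fU,\Ox(Z(\partial)))$ for $j=0,1$.
\end{enumerate}
If the $E_\fU$ are finitely presented, they are also equivalent to:
\begin{enumerate}
\item[(d)] For all $\fU$, $\partial$ and $x\in Z(\partial)$, $\Res_\partial$ is nilpotent on $\Tor_j(E_\fU,k(x))$ for $j=0,1$.
\end{enumerate}
For a derived crystal whose values are bounded above, (a), (b) and (c) are equivalent, with all $j\in\Z$.
\end{theorem}

\begin{parag}
The condition on $\Tor_1$, the finiteness in (d) and the boundedness are all needed (\ref{examples}). For vector bundles, we also determine when it suffices to check (d) in codimension one (\ref{purity}).

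For a point $x\in X$, choose a geometric point $\bar x$ above it, with image $\bar s$ in $S$, and set
$$\Lambda_x=\operatorname{coker}\bigl(\ov\cM^{\gp}_{S,\bar s}\to\ov\cM^{\gp}_{X,\bar x}\bigr)\otimes\Fp.$$
Let $X^\circ\subset X$ be the union of the images of the morphisms $u$, for $(\fT,u)$ in $\ul\cE(X/\fS)$. We have $X^\circ=X$ under $(L)$. The same holds for any $X$ if $\fS=\Spf W$, as one sees from Teichmüller liftings of geometric points.
\end{parag}

\begin{theorem}[\ref{proofC1} and \ref{proofC2}]\label{C}\leavevmode
\begin{enumerate}
\item If $\Lambda_x=0$ for all $x\in X^\circ$, then $C^*$ is an equivalence. The converse holds if $X$ is separated.
\item Assume $(L)$ and that $S$ is locally noetherian. If $\Lambda_x\ne0$ for some $x$, then the categories of crystals of modules $\cC_n(X'/\fS)$ and $\ul\cC_n(X/\fS)$ are not equivalent, by any functor.
\end{enumerate}
\end{theorem}

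\begin{parag}
Thus the functor of (\cite{F2} 1.9) is an equivalence exactly when the logarithmic structure of $X$ is trivial. It fails to be one for a nonempty normal crossings divisor, although $F$ is then flat.

The role of the residue as an obstruction to Cartier descent is well known. Ogus proved a logarithmic Cartier descent theorem under vanishing conditions on the residue and on a $\Tor_1$ (\cite{Og94} 1.3). Lorenzon \cite{Lor} removed the obstruction by means of indexed algebras. Given a lifting of $X'$ modulo $p^2$, Schepler \cite{Sch} constructed an indexed Cartier transform in characteristic $p$ and related ordinary Higgs modules to connections with nilpotent residue. Given a lifting of Frobenius, Fersi constructed modulo $p^n$ a fully faithful local transform \cite{F1} and an indexed equivalence \cite{F4}. For normal crossings divisors, Barz \cite{Bar} and Terentiuk \cite{Ter} use a root stack of $X'$ in place of indices. What Theorems \ref{A} and \ref{B} add is a necessary and sufficient condition for arbitrary quasi-coherent crystals.
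\end{parag}

\begin{parag}
The proof has two parts. In sections 5 and 6, we write $C^*$ locally as a limit of functors $D\otimes_{D_0}-$, where the rings $D$ are graded by a finite $\Fp$-vector space. This combines Oyama's flat descent argument, the strict objects of \cite{F2}, and the grading in Kato's proof of the Cartier isomorphism (\cite{Kat} 4.12). It is a form of the root stack point of view.

In section 4, we determine the image of $D\otimes_{D_0}-$. Criteria of this type, through the action of stabilizers on fibres and on $\Tor_1$, are due to Nevins \cite{Nev}, Alper \cite{Alp} and Rydh \cite{Ryd}, under finiteness assumptions. We remove these assumptions in our situation by using fixed loci in place of points, and a combinatorial substitute for Nakayama's lemma (\ref{nakayama}). Sections 7 and 8 treat residues and essential surjectivity.
\end{parag}

\section{Notations and conventions}

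\begin{parag}
A \emph{flat $p$-adic ring} is a $p$-adically complete ring $B$ without $p$-torsion. We set $J_B=\{b\in B: b^p\in pB\}$. Then $1+J_B=\{t\in B^\times:t^p\equiv1 \bmod p\}$, and the groups $1+pB$ and $1+J_B$ are $\Z_{(p)}$-modules. The reduction modulo $p^m$ of a formal scheme $\fT$ is $\fT_m$. For a monoid $Q$, we denote the basis of $\Z[Q]$ by $(e^q)$. Étale morphisms of logarithmic schemes are understood to be strict. All rings and modules lie in a fixed universe.
\end{parag}

\begin{parag}
For a ring $D$, we denote by $\M(D)$ the category of $D$-modules in the module case, and its unbounded derived $\infty$-category in the derived case. In the derived case extension of scalars is derived, and $\Tor_j(N,\kappa)=H^{-j}(N\otimes^L\kappa)$. Both versions of $\M$ satisfy faithfully flat descent (\cite{SAG} D.6.3) and so extend to algebraic stacks. The categories of crystals are the limits of the $\M(\Ox(\fT)/p^n)$. We use the standard facts on cofinality and Kan extensions (\cite{HTT} 4.1 and 4.3). The \emph{relevant degrees} are $j=0,1$ in the module case and all $j\in\Z$ in the derived case.
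\end{parag}

\section{Preliminaries}

\begin{lemma}\label{descent}
Let $\mathcal I$ be a category and $\Ox$ a functor from $\mathcal I$ to rings, and write $\M(Y)=\M(\Ox(Y))$. Let $V$ be an object such that, for every $Y$, the sum $V\sqcup Y$ exists and $\Ox(Y)\to\Ox(V\sqcup Y)$ is faithfully flat, of formation compatible with base change in $Y$. Then evaluation is an equivalence
$$\lim_{\mathcal I}\M\xrightarrow{\ \sim\ }\lim_{[m]\in\Delta}\M(V^m),$$
where $V^m$ is the sum of $m+1$ copies of $V$.
\end{lemma}

\begin{proof}
The cosimplicial ring $\Ox(V^\bullet\sqcup Y)$ is the Amitsur complex of $\Ox(Y)\to\Ox(V\sqcup Y)$. By flat descent and exchange of limits,
$$\lim_Y\M(Y)=\lim_{[m]}\lim_Y\M(V^m\sqcup Y).$$
The functor $Y\mapsto V^m\sqcup Y$, from $\mathcal I$ to the category of objects under $V^m$, is a left adjoint. Restriction along it therefore does not change limits. Its target has the initial object $V^m$, so the inner limit is $\M(V^m)$.
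\end{proof}

\begin{parag}\label{chart}
We say that we are \emph{in a chart} if $\fS=\Spf R$, $X=\Spec A$, and we are given compatible fine charts $P\to\cM_\fS$, $Q\to\cM_X$ and an injection $P\to Q$ such that $L=Q^\gp/P^\gp$ has no $p$-torsion. We write $\gamma:P\to R$ and $\alpha:Q\to A$ for the induced maps.

Charts exist étale locally on $\fS$ and $X$. Indeed, choose $P$, and a homomorphism $\Z^r\to\cM^\gp_{X,\bar x}$ which is surjective modulo units. Then take for $Q$ the inverse image of $\cM_{X,\bar x}$ in $P^\gp\oplus\Z^r$ (\cite{Kat} 2.10).

In a chart we set
$$\Lambda=L/pL,\qquad Q'=Q\cap(P^\gp+pQ^\gp).$$
Then $Q'^{\gp}/P^\gp=pL$. The ring $\Z[Q]$ is $\Lambda$-graded and finite over its part of degree zero, which is $\Z[Q']$. For $x\in X$, the group $\Lambda_x$ is the quotient of $\Lambda$ by the classes of the $q\in Q$ with $\alpha(q)(x)\ne0$.
\end{parag}

\begin{parag}\label{twist}
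Let $X''$ be the fine base change of $X$ by the Frobenius $F_S$, and $\pi:X'\to X''\to X$ the projection (\cite{F2} 3.1, \cite{Kat} 4.10). In a chart, the map $Q^\gp\oplus_{P^\gp,p}P^\gp\to Q^\gp$, $(q,y)\mapsto pq+y$, is injective because $L$ has no $p$-torsion. So $X'$ has the chart $Q'$, and its ring is
\begin{equation}\label{Aprime}
A'=(A\otimes_{R/p,F_S}R/p)\otimes_{\Z[Q\oplus P]}\Z[Q'].
\end{equation}
A morphism $T\to X''$ of fine logarithmic schemes factors through $X'$ if and only if the induced map $Q'^{\gp}\to\ov\cM_T^\gp$ sends $Q'$ into $\ov\cM_T$. The factorization is then unique.
\end{parag}

\section{Descent of graded modules}

\begin{parag}\label{graded}
Let $\Lambda$ be a finite $\Fp$-vector space and $D=\bigoplus_{\chi\in\Lambda}D_\chi$ a graded ring in which $p$ is nilpotent. The diagonalizable group $\mu=\Spec\Z[\Lambda]$ acts on $\Spec D$, and $\M^{\mathrm{gr}}(D)=\M([\Spec D/\mu])$ is the category of graded modules, or its derived $\infty$-category. The functor
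$$D\otimes_{D_0}-:\M(D_0)\to\M^{\mathrm{gr}}(D)$$
has the right adjoint $N\mapsto N_0$. The unit is an isomorphism, so the functor is fully faithful. We call $N$ \emph{induced} if the counit $D\otimes_{D_0}N_0\to N$ is an isomorphism.

A linear form $\nu:\Lambda\to\Fp$ turns $\Lambda$-gradings into $\Fp$-gradings, that is, into actions of $\mu_p$. We say that a module is \emph{$\nu$-trivial} if this action is trivial. Let $I_\nu\subset D$ be the ideal generated by $p$ and the $D_\psi$ with $\nu(\psi)\ne0$. It defines the fixed locus of $\mu_p$ in $\Spec D/p$. We let $\mu_p$ act trivially on any $D/I_\nu$-algebra $\kappa$, so that it acts linearly on $\Tor_j^D(N,\kappa)$.
\end{parag}

\begin{lemma}\label{nakayama}
Let $N$ be a graded $D$-module such that $N_0=0$ and $N/I_\nu N$ is $\nu$-trivial for every $\nu$. Then $N=0$.
\end{lemma}

\begin{proof}
Since $p$ is nilpotent, we may replace $N$ by $N/pN$. The hypothesis becomes
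\begin{equation}\label{star}
N_\lambda=\sum_{\nu(\psi)\ne0}D_\psi N_{\lambda-\psi}\qquad\text{whenever }\nu(\lambda)\ne0.
\end{equation}
Fix $\chi\in\Lambda$. Given $\psi_1,\dots,\psi_m\in\Lambda$, with $m\ge0$, set $\lambda=\chi-\sum\psi_i$. Let $\Sigma\subset\Lambda$ be the set of sums of subfamilies of $(\psi_i)$, including the empty one. We prove
$$D_{\psi_1}\cdots D_{\psi_m}N_\lambda=0$$
by descending induction on the cardinality of $\Sigma$. The case $m=0$ gives the lemma.

Suppose that $\chi\in\Sigma$, as happens if $\Sigma=\Lambda$. Write $\chi=\sum_{i\in I}\psi_i$. Then $\bigl(\prod_{i\notin I}D_{\psi_i}\bigr)N_\lambda\subset N_0=0$.

Suppose that $\chi\notin\Sigma$, and consider the subgroup $H=\{h\in\Lambda:\Sigma+h=\Sigma\}$. We have $\lambda\notin H$, since $\sum\psi_i$ belongs to $\Sigma$ and $\lambda+\sum\psi_i$ does not. Choose $\nu$ with $\nu(H)=0$ and $\nu(\lambda)\ne0$. By \eqref{star}, it suffices to treat the families $(\psi_1,\dots,\psi_m,\psi)$ with $\nu(\psi)\ne0$. Their sets of sums are $\Sigma\cup(\Sigma+\psi)$. These are strictly larger than $\Sigma$ because $\psi\notin H$, so the induction hypothesis applies.
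\end{proof}

\begin{proposition}\label{criterion}
Let $N$ be an object of $\M^{\mathrm{gr}}(D)$, bounded above in the derived case.
\begin{enumerate}
\item If $N$ is induced, then $\Tor_j(N,\kappa)$ is $\nu$-trivial in the relevant degrees, for every $\nu$ and every $D/I_\nu$-algebra $\kappa$.
\item If $\Tor_j(N,D/I_\nu)$ is $\nu$-trivial in the relevant degrees for every $\nu$, then $N$ is induced.
\item In the module case, suppose that $D$ is finite over $D_0$ and that $N$ is finitely presented. Then in (2) one may replace $D/I_\nu$ by the family of its residue fields.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An induced module has a presentation by free modules with bases in degree $0$. Extending it to a graded free resolution proves the assertion for $j=0,1$. For an induced complex we have $N\otimes^L_D\kappa=N_0\otimes^L_{D_0}\kappa$.

(2) In the module case, let $K$ and $K'$ be the kernel and cokernel of the counit. Both vanish in degree $0$. The module $K'/I_\nu K'$ is a quotient of $N/I_\nu N$, so $K'=0$ by \ref{nakayama}. We then have an exact sequence
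$$\Tor_1(N,D/I_\nu)\to K/I_\nu K\to(D/I_\nu)\otimes_{D_0}N_0$$
whose outer terms are $\nu$-trivial. So $K=0$ by \ref{nakayama}.

In the derived case, the cone $K$ of the counit is bounded above, $K_0=0$, and $K\otimes^LD/I_\nu$ has $\nu$-trivial cohomology. If $K\ne0$, let $H$ be its highest nonzero cohomology module. Then $H/I_\nu H$ is a cohomology module of $K\otimes^LD/I_\nu$, which contradicts \ref{nakayama}.

(3) The module $K'$ is finitely generated. The part of $K'/I_\nu K'$ of nonzero $\nu$-degree is a direct summand, hence a finitely generated $D/I_\nu$-module. Its fibres vanish by hypothesis, so it vanishes, and $K'=0$ by \ref{nakayama}. Next, $N_0$ is finitely generated over $D_0$ and $N$ is finitely presented, so $K$ is finitely generated. The same argument applies to $K$, using the exact sequence above with residue fields as coefficients.
\end{proof}

\section{The Oyama categories in a chart}

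\begin{parag}\label{rho}
Let $(\fT,u)$ be an object of $\ul\cE(X/\fS)$. The Frobenius of $T$ factors through a morphism $G_T:T\to\ul T$. There is a unique $S$-morphism $\Delta_u:T\to X'$ with $\pi\Delta_u=uG_T$ (compare \cite{F2} 5.11). Indeed, $uG_T$ defines a morphism $T\to X''$. In a chart, the induced map $Q'^{\gp}\to\ov\cM_T^\gp=\ov\cM_{\ul T}^\gp$ is the restriction of $u^\flat$, so \ref{twist} applies. The functor $C^*$ is composition with $\rho:(\fT,u)\mapsto(\fT,\Delta_u)$.

For an étale $X$-scheme $U$, the scheme $\ul T\times_XU$ lifts uniquely to a formal scheme $\fT_U$ étale over $\fT$. The same holds for objects of $\cE(X'/\fS)$ and $U'=X'\times_XU$. By étale descent, $U\mapsto\cC_n(U'/\fS)$ and $U\mapsto\ul\cC_n(U/\fS)$ are stacks on $X_{\text{ét}}$, and $C^*$ is a morphism of stacks. These categories do not change if $\fS$ is replaced by an étale formal $\fS$-scheme through which $U$ factors. So full faithfulness can be checked in charts. Once it is known, so can membership in the essential image.
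\end{parag}

\begin{parag}\label{strict}
An object $(\fT,u)$ of $\ul\cE(X/\fS)$ is \emph{strict} if $u$ is. For any object, the logarithmic structure
$$\cM_\fT\times_{\ov\cM_\fT}u^{-1}\ov\cM_X$$
defines a strict object $\fT^s$ with the same underlying formal scheme. The morphism $\fT\to\fT^s$ is universal among morphisms to strict objects. The inclusion of the strict objects is thus a right adjoint, and restriction to them does not change the category of crystals. Moreover $E_\fT=E_{\fT^s}$. The same applies to $\cE(X'/\fS)$.
\end{parag}

\begin{definition}\label{triples}
In a chart, we define three categories of triples. In each of them $B$ is a flat $p$-adic $R$-algebra, and $a:A\to B/p$ is a ring homomorphism with $a(r)=r^p$ for $r\in R$.
\begin{enumerate}
\item An object of $\cA$ is a triple $(B,a,\beta)$, where $\beta:Q\to(B,\times)$ is a homomorphism extending $\gamma$ such that $a(\alpha(q))=\beta(pq)\bmod p$ for $q\in Q$. A morphism $(B,a,\beta)\to(B_1,a_1,\beta_1)$ is a pair $(f,\epsilon)$, where $f:B\to B_1$ is an $R$-algebra homomorphism and $\epsilon\in\Hom(L,1+J_{B_1})$, such that $fa=a_1$ and $f\beta=\epsilon\beta_1$. Composition is $(f_2,\epsilon_2)(f_1,\epsilon_1)=(f_2f_1,f_2(\epsilon_1)\epsilon_2)$.
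\item $\ul\cA\subset\cA$ is the full subcategory where $a(A)$ consists of $p$th powers.
\item $\cA'$ is defined like $\cA$, with $\beta':Q'\to B$ in place of $\beta$ and $\epsilon'\in\Hom(pL,1+pB_1)$ in place of $\epsilon$.
\end{enumerate}
Let $r:\cA\to\cA'$ be the functor which restricts $\beta$ to $Q'$ and $\epsilon$ to $pL$. For a triple $Y$ with ring $B$, we set $\M(Y)=\M(B/p^n)$.
\end{definition}

\begin{parag}\label{under}
Every morphism $(f,\epsilon)$ is the composite of $(f,1)$ and an isomorphism $(\mathrm{id},\epsilon)$. So, in each of the three categories, the objects under a triple with ring $B$ form a category equivalent to that of flat $p$-adic $B$-algebras.
\end{parag}

\begin{proposition}\label{model}
The categories of strict objects of $\ul\cE(X/\fS)$ and $\cE(X'/\fS)$ are anti-equivalent to $\ul\cA$ and $\cA'$ respectively. The functor $C^*$ is identified with $r^*:\lim_{\cA'}\M\to\lim_{\ul\cA}\M$.
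\end{proposition}

\begin{proof}
Frobenius identifies $B/J_B$ with the subring of $p$th powers of $B/p$. So, for a triple of $\ul\cA$, giving $a$ amounts to giving an $R$-algebra homomorphism $c:A\to B/J_B$ with $c\alpha=\beta\bmod J_B$. With the logarithmic structure defined by $\beta$, the formal scheme $\Spf B$ becomes a strict object.

Conversely, let $(\fT,u)$ be strict, with ring $B$. The sequence
$$1\to1+J_B\to\Gamma(\fT,\cM_\fT^\gp)\to\Gamma(\ul T,\cM_{\ul T}^\gp)\to1$$
is exact. Indeed, $J_B/p$ is a filtered union of nilpotent ideals and quasi-coherent sheaves on an affine scheme have no $H^1$, so sections lift to $T$ and then successively to all $\fT_m$. The obstruction to lifting $Q^\gp\to\Gamma(\cM^\gp_{\ul T})$ to $\Gamma(\cM_\fT^\gp)$, compatibly with $P^\gp$, lies in $\operatorname{Ext}^1(L,1+J_B)$. This group vanishes because $L$ has no $p$-torsion. Any lifting is a chart of $\fT$, so $(\fT,u)$ comes from a triple. Two liftings differ by a unique element of $\Hom(L,1+J_B)$, which gives the description of morphisms.

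The argument for $\cA'$ is the same, with $pB$, $Q'$ and $pL$ in place of $J_B$, $Q$ and $L$. By \eqref{Aprime}, giving $a$ then amounts to giving an $R$-algebra homomorphism $A'\to B/p$ compatible with $\beta'$. Finally, $\Delta_u^\flat$ sends $pq+y$ to $G_T^\flat u^\flat(q)+y$, so on $Q'$ it is the restriction of the chart $Q\to\cM_T$. Thus $r$ corresponds to $\fT\mapsto\rho(\fT)^s$, and we conclude by \ref{strict}.
\end{proof}

\section{Full faithfulness and the essential image}

\begin{parag}\label{plus}
We work in a chart until \ref{proofA}. For a flat $p$-adic ring $B$, let $B^+$ be the completion of $B[z_b:b\in B]/(z_b^p-b)$. It is the completion of a free $B$-module, and $B/p^n\to B^+/p^n$ is faithfully flat.
\end{parag}

\begin{lemma}\label{extend}
The restriction $\lim_{\cA}\M\to\lim_{\ul\cA}\M$ is an equivalence.
\end{lemma}

\begin{proof}
Let $Y$ be an object of $\cA$ with ring $B$, and $\mathcal I$ the category of objects of $\ul\cA$ under $Y$. By \ref{under}, $B^+$ defines an object of $\mathcal I$. Its sum with an object with ring $B_1$ has ring $B^+\widehat\otimes_BB_1$. By \ref{descent} and flat descent, $\M(Y)=\lim_{\mathcal I}\M$. So $\M|_\cA$ is the right Kan extension of $\M|_{\ul\cA}$.
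\end{proof}

\begin{parag}\label{dagger}
We may therefore evaluate crystals of $\ul\cC_n(X/\fS)$ on all of $\cA$. Let $Y=(B,a,\beta')$ be an object of $\cA'$. Let $B^\dagger$ be the completion of the quotient of $B\otimes_{\Z[Q']}\Z[Q]$ by its $p$-power torsion. It is the universal flat $p$-adic $B$-algebra equipped with an extension of $\beta'$ to $Q$. The ring $B\otimes_{\Z[Q']}\Z[Q]$ is $\Lambda$-graded, with $B$ in degree zero. Removing torsion and completing are done degree by degree, so $B^\dagger$ is $\Lambda$-graded and $(B^\dagger)_0=B$. Set
$$Y^\dagger=(B^\dagger,a,q\mapsto e^q)\in\cA.$$
The group $\mu=\Spec\Z[\Lambda]$ acts on $Y^\dagger$, through the grading and the universal character $\epsilon:L\to\Z[\Lambda]^\times$. So $E(Y^\dagger)$ is an object of $\M^{\mathrm{gr}}(B^\dagger/p^n)$ for every crystal $E$.
\end{parag}

\begin{proposition}\label{main}
In a chart, $C^*$ is fully faithful. A crystal $E$ is a Cartier transform if and only if $E(Y^\dagger)$ is induced for every object $Y$ of $\cA'$. If this condition holds for $Y$, it holds for every object receiving a morphism from $Y$.
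\end{proposition}

\begin{proof}
Fix $Y=(B,a,\beta')$. Let $Y/r$ be the category of objects $Z=(B_1,a_1,\beta_1)$ of $\cA$ equipped with a morphism $(f,\epsilon'):Y\to rZ$. The inclusion $B\to B^\dagger$, with $\epsilon'=1$, makes $Y^\dagger$ an object of it.

A morphism $Y^\dagger\to Z$ in $Y/r$ is a pair $(g,\epsilon)$ such that
$$g|_B=f,\qquad\epsilon|_{pL}=\epsilon',\qquad g(e^q)=\epsilon(q)\beta_1(q).$$
Any extension $\epsilon:L\to B_1^\times$ of $\epsilon'$ has values in $1+J_{B_1}$. It determines a unique $g$, because $\epsilon\beta_1$ extends $f\beta'$. By \ref{under}, the sum $Y^\dagger\sqcup Z$ in $Y/r$ therefore exists, and its ring is
$$B_1\otimes_{\Z[pL],\epsilon'}\Z[L].$$
This is free of rank $|\Lambda|$ over $B_1$ and compatible with base change. For $Z=Y^\dagger$ we get $B^\dagger[\Lambda]$, and the iterated sums of $Y^\dagger$ form the nerve of the action of $\mu$. By \ref{descent},
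$$\Phi(Y):=\lim_{Y/r}\M=\M^{\mathrm{gr}}(B^\dagger/p^n).$$
The natural functor $\M(Y)\to\Phi(Y)$ is extension of scalars from $B/p^n$ to $B^\dagger/p^n$. It is fully faithful by \ref{graded}.

The functor $\Phi$ is the right Kan extension of $\M|_\cA$ along $r$, so $\lim_{\cA'}\Phi=\lim_\cA\M$. By \ref{model} and \ref{extend}, $C^*$ is the limit over $\cA'$ of the functors $\M(Y)\to\Phi(Y)$. A limit of fully faithful functors is fully faithful, and its essential image is defined componentwise. The last assertion follows from the naturality of $\M\to\Phi$.
\end{proof}

\begin{lemma}\label{average}
In a chart, let $\mu_p$ act on an object $\fT$ of $\ul\cE(X/\fS)$ with ring $B$, and let $B_0$ be the ring of invariants. If $E$ is a Cartier transform, then the $\Fp$-graded object $E_\fT$ is induced from $B_0/p^n$.
\end{lemma}

\begin{proof}
Write $E=C^*N$ and represent $\rho(\fT)^s$ by $Y=(B,a,\beta')$. Put $B[\mu_p]=B[t]/(t^p-1)$. By functoriality, the action gives a morphism
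$$(\sigma,\epsilon'):(B,a,\beta')\to(B[\mu_p],a,\beta'),$$
where $\sigma$ is the coaction. By associativity, each $\epsilon'(l)\in1+pB[\mu_p]$ is a multiplicative $1$-cocycle of $\mu_p$.

If such a cocycle lies in $1+p^mB[\mu_p]$, its class modulo $p^{m+1}$ is an additive cocycle with values in $B/p$. That class is a coboundary because $\mu_p$ is diagonalizable. By successive approximation, the cocycle is the coboundary of an element of $1+pB$. The map $\epsilon'$ kills the torsion of $pL$, so applying this to a basis of $pL$ modulo torsion gives $\eta\in\Hom(pL,1+pB)$ with $\epsilon'=\eta/\sigma(\eta)$. After replacing $\beta'$ by $\eta\beta'$, we have $\epsilon'=1$.

Then $\beta'$ has values in $B_0$, and $a$ has values in $(B/p)_0=B_0/p$. So $Y_0=(B_0,a,\beta')$ is an object of $\cA'$, and the morphism $Y_0\to Y$ is invariant under $\mu_p$. The isomorphism $E_\fT=N(Y)\simeq B/p^n\otimes_{B_0/p^n}N(Y_0)$ is therefore equivariant.
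\end{proof}

\begin{parag}\label{proofA}
\emph{Proof of Theorem \ref{A}.} Full faithfulness follows from \ref{rho} and \ref{main}.

Let $E$ be a Cartier transform and let $\mu_p$ act on $\fT$. As $\mu_p$ is infinitesimal modulo every power of $p$, the action lifts uniquely to any formal scheme étale over $\fT$, and the fixed locus is compatible with this base change. We may thus work in a chart. The condition follows from \ref{average} and \ref{criterion}(1).

Conversely, suppose that $E$ satisfies the condition. So does its restriction to any étale $X$-scheme, and we may again work in a chart. Let $Y=(B,a,\beta')$ be an object of $\cA'$. We must show that $E(Y^\dagger)$ is induced. By the universal property, $(B^+)^\dagger=B^\dagger\widehat\otimes_BB^+$. By faithful flatness we may replace $B$ by $B^+$, and then $Y^\dagger$ belongs to $\ul\cA$. Each $\nu:\Lambda\to\Fp$ now defines an action of $\mu_p$ on the corresponding object of $\ul\cE(X/\fS)$, with fixed locus defined by $I_\nu$. We conclude by \ref{criterion}(2) and \ref{main}. \qed
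\end{parag}

\begin{parag}\label{line}
For later use we define, in a chart, an invertible crystal $\cL_l$ for each $l\in L$. Its value on a triple of $\cA$ with ring $B$ is $B/p^n$, and a morphism $(f,\epsilon)$ sends the generator $1$ to $\epsilon(l)$. The graded module $\cL_l(Y^\dagger)$ is free on one generator, whose degree is the class of $l$ in $\Lambda$.
\end{parag}

\section{Residues}

\begin{parag}\label{smooth}
In this section we assume $(L)$. Étale locally there is a chart in which $A$ is étale over $R/p\otimes_{\Z[P]}\Z[Q]$ (\cite{Og18} IV 3.3.1). We call it a \emph{smooth chart}. By \eqref{Aprime}, $A'$ is then étale over $R/p\otimes_{\Z[P]}\Z[Q']$. Since the relative Frobenius of an étale morphism is an isomorphism, $A=A'\otimes_{\Z[Q']}\Z[Q]$.

Let $\fX'=\Spf\wt A'$ be the étale lifting of $X'$ over the completion of $R\otimes_{\Z[P]}\Z[Q']$, and let $\wt A$ be the completion of $\wt A'\otimes_{\Z[Q']}\Z[Q]$. Then $\fX=\Spf\wt A$ is a log smooth lifting of $X$. By $(L)$, $\wt A$ has no $p$-torsion, and neither has its degree zero part $\wt A'$. So $\fX'$ and $\fX$ define objects $V'$ of $\cA'$ and $V$ of $\ul\cA$, and $V=(V')^\dagger$.

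On flat $p$-adic rings, consider the group functors
$$\G(B)=\Hom(L,1+J_B),\qquad\G'(B)=\Hom(pL,1+pB).$$
Choose a basis $l_1,\dots,l_d$ of $L$ modulo torsion, and put $t_i=\epsilon(l_i)$ and $1+py_i=\epsilon(pl_i)$. These functors are represented by the flat $p$-adic rings
$$\Z_p\langle t_1,\dots,t_d,y_1,\dots,y_d\rangle/(t_i^p-1-py_i)\quad\text{and}\quad\Z_p\langle y_1,\dots,y_d\rangle.$$
The kernel of the restriction $\G\to\G'$, $(t,y)\mapsto y$, is $\mu$. Modulo $p$ we get
\begin{equation}\label{split}
\G_1=\mu\times\G_a^d,\qquad\G'_1=\G_a^d.
\end{equation}
\end{parag}

\begin{proposition}\label{stack}
In a smooth chart, $\G$ acts on $\fX$ and $\G'$ acts on $\fX'$ by $e^q\mapsto\epsilon(q)e^q$. Evaluation gives equivalences
$$\ul\cC_n(X/\fS)\simeq\M([\fX_n/\G_n]),\qquad\cC_n(X'/\fS)\simeq\M([\fX'_n/\G'_n]),$$
and $C^*$ is the pullback by $[\fX_n/\G_n]\to[\fX'_n/\G'_n]$. The subgroup $\mu$ acts through the grading of $\wt A$. The groups $\G_a^d$ in \eqref{split} act trivially on $X$ and on $X'$.
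\end{proposition}

\begin{proof}
Let $Y=(B,a,\beta)$ be an object of $\ul\cA$, let $c:A\to B/J_B$ be as in \ref{model}, and let $\epsilon\in\G(B)$. The ideals $J_B/p^m$ are nil. By étaleness, there is a unique $R$-algebra homomorphism $f:\wt A\to B$ lifting $c$ with $f(e^q)=\epsilon(q)\beta(q)$. Hence $\Hom(V,Y)$ is a nonempty $\G(B)$-torsor, functorially in $Y$. This defines the action, and shows that $V\sqcup Y$ exists and has ring $B\widehat\otimes\Ox(\G)$. Lemma \ref{descent} gives the first equivalence. The second is proved in the same way. The morphism $V'\to rV$ induces the stated morphism of groupoids. The last two assertions follow from the uniqueness of étale liftings.
\end{proof}

\begin{corollary}\label{compare}
Suppose that $\fS$ is fs, log flat and locally of finite type over $W$, and that $X$ is fs and log smooth over $S$. In the module case with $n=1$, our functor $C^*$ is identified with the functor $\cC^{\mathrm{qcoh}}(X'/\fS)\to\ul\cC^{\mathrm{qcoh}}(X/\fS)$ of \cite{F2}.
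\end{corollary}

\begin{proof}
The objects of (\cite{F2} 8.1) are triples $(U,\fT,u)$, where $U$ is étale over $X$, $u:\ul T\to U$ is affine, and $\fT$ is fs and log flat over $\fS$, hence flat over $\Z_p$. The two definitions of $\ul T$ agree by (\cite{F2} 5.5). By (\cite{F2} 9.2), a quasi-coherent crystal there is a family of quasi-coherent $\Ox_T$-modules with transitive base change isomorphisms. Gluing over the affine open subsets of $T$ gives a functor from our crystals to these, compatible with $C^*$.

Both sides are étale stacks, so we may work in a smooth chart. By Zariski descent we may restrict to affine $U$. Using the morphisms $(U,\fT,u)\to(X,\fT,u)$, we may then restrict to $U=X$. What remains is a full subcategory of $\ul\cE(X/\fS)$. It contains the powers $\fX\times\G^m$ of $\fX$, which are strict and flat over $\fX$. Every object maps to $\fX$, so the \v Cech nerve of $\fX$ is cofinal in both categories and the two limits agree. The argument for $X'$ is the same.
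\end{proof}

\begin{parag}\label{residue}
Let $\fU$, $\partial$ and $\kappa$ be as in \ref{hypL}, and let $\delta^2=0$. The derivation $\partial$ defines a second retraction $\fU[\delta]\to\fU$ besides the projection, given on functions by $1+\delta\partial$. Both are morphisms of $\ul\cE(X/\fS)$, since $\delta^p=0$. The resulting isomorphism between the two pullbacks of $E_\fU$ is, by definition, $1+\delta\nabla_\partial$. Both retractions are flat, and they induce the same ring homomorphism to $\kappa[\delta]$. So we get an automorphism of $\Tor_j(E_\fU,\kappa)[\delta]$, which we write $1+\delta\Res_\partial$. The construction commutes with étale localization.

Take $\fU=\fX$ in a smooth chart, and set $b_i=\langle\partial,\operatorname{dlog}l_i\rangle$. The second retraction is the action of the point $g_\partial$ of $\G$ with coordinates
\begin{equation}\label{gpartial}
t_i=1+b_i\delta,\qquad y_i=b_i\delta,
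\end{equation}
because $(1+b_i\delta)^p=1+pb_i\delta$. The modules $\Tor_j(E_\fX,\kappa)$ are the cohomology of the derived pullback of $E$ to the $\kappa$-point of $[\fX_n/\G_n]$. The stabilizer of this point acts on them, and $1+\delta\Res_\partial$ is the action of $g_\partial$.

For $\nu:\Lambda\to\Fp$, let $\partial_\nu$ be a derivation whose coordinates $b_i$ are integers lifting $\nu(l_i)$. It acts on $A_\chi$ by $\nu(\chi)$, so $Z(\partial_\nu)$ is defined by $I_\nu$.
\end{parag}

\begin{lemma}\label{jordan}
In a smooth chart, let $\kappa$ be an $A/I_\nu$-algebra. Let $h_\nu$ be the endomorphism of $\Tor_j(E_\fX,\kappa)$ which multiplies the part of $\nu$-degree $i\in\Fp$ by $i$. Then $\Res_{\partial_\nu}^p=h_\nu$. In particular, $\Res_{\partial_\nu}$ is nilpotent on this module if and only if the module is $\nu$-trivial.
\end{lemma}

\begin{proof}
The group $\mu_p\times\G_a^d$, mapped to $\G_1$ by $\nu$ and \eqref{split}, fixes the $\kappa$-point. It therefore acts linearly on $\Tor_j(E_\fX,\kappa)$. By \eqref{gpartial}, $\Res_{\partial_\nu}=h_\nu+\theta$, where $h_\nu$ comes from the generator of $\operatorname{Lie}\mu_p$ and $\theta$ comes from $\operatorname{Lie}\G_a^d$. These operators commute, $h_\nu^p=h_\nu$ and $\theta^p=0$.
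\end{proof}

\begin{parag}\label{proofB}
\emph{Proof of Theorem \ref{B}.} Clearly (b) implies (c) and (d). For the other implications we may work in a smooth chart, with $\fU=\fX$.

Assume (c), or (d) in the finitely presented case. By \ref{jordan} and \ref{criterion}, $E_\fX=E((V')^\dagger)$ is induced. Every object of $\cA'$ receives a morphism from $V'$, so (a) follows from \ref{main}.

Assume that $E=C^*N$. By \ref{stack} there is a natural map
$$\Tor_j^{\wt A'/p^n}(N_{\fX'},\kappa)\to\Tor_j^{\wt A/p^n}(E_\fX,\kappa),$$
compatible with the action of $g_\partial$. It is bijective in the derived case. In the module case it is surjective for $j\le1$, because the cone of the map from the derived pullback of $N_{\fX'}$ to $E_\fX$ lies in degrees $\le-2$. The source is a representation of $\G_1'=\G_a^d$, which acts trivially on $X'$. So $g_\partial$ acts on it by $1+\delta\sum b_i\theta_i$, where the $\theta_i$ are commuting $\kappa$-linear operators with $\theta_i^p=0$. This gives (b). \qed
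\end{parag}

\begin{corollary}\label{purity}
Let $\fS=\Spf W$ and let $X$ be fs and log smooth. For $x\in X$, let $v_1,\dots,v_m:\ov\cM^\gp_{X,\bar x}\to\Z$ be the primitive forms defining the facets of $\ov\cM_{X,\bar x}$, and let $\mathrm{Cl}_x$ be the cokernel of $(v_i):\ov\cM^\gp_{X,\bar x}\to\Z^m$. If no $\mathrm{Cl}_x$ has $p$-torsion, then a locally free crystal of finite rank which satisfies \ref{B}(d) at the points of codimension one is a Cartier transform. If $\mathrm{Cl}_x$ has $p$-torsion, this fails on an étale neighbourhood of $x$.
\end{corollary}

\begin{proof}
Take a smooth chart near $x$ with $P=0$, localized so that $Q/Q^\times=\ov\cM_{X,\bar x}$. Let $\nu_i=v_i\bmod p$. The map $(v_i)$ is injective, so $\mathrm{Cl}_x$ has no $p$-torsion if and only if the $\nu_i$ span the dual of $\Lambda_x$. This dual consists of the $\nu$ with $x\in Z(\partial_\nu)$.

The $e^q$ with $v_i(q)>0$ define a reduced divisor $D_i\subset Z(\partial_{\nu_i})$ through $x$. By \ref{jordan}, $h_{\nu_i}$ vanishes on the vector bundle $E_\fX|_{D_i}$ at the generic points, hence everywhere. On the fibre at $x$, $h_\nu$ is additive in $\nu$. If the $\nu_i$ span, this fibre is therefore $\nu$-trivial whenever $x\in Z(\partial_\nu)$. When this holds at every point, \ref{criterion}(3) and \ref{main} show that $E$ is a Cartier transform.

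If the $\nu_i$ do not span, choose $l\in L$ with nonzero class in $\Lambda_x$ and all $\nu_i(l)=0$. The residue of $\cL_l$ along $\partial$ is $\langle\partial,\operatorname{dlog}l\rangle$. At a point of codimension one in $Z(\partial)$, the value of $\partial$ is a multiple of some $\nu_i$, so the residue vanishes. At $x$ it is nonzero for some $\partial_\nu$.
\end{proof}

\begin{examples}\label{examples}
Take $n=1$. In a smooth chart, every graded $A$-module defines a crystal, with $\G_a^d$ acting trivially (\ref{stack}).
\begin{enumerate}
\item \emph{The condition on $\Tor_1$ is needed.} Let $X=\Spec k[t]$ with the divisor $t=0$, let $\partial=t\,d/dt$, and let $E_\fX=k[t]/(t^m)$. The residue is $0$ on $\Tor_0(E_\fX,k)$ and $m$ on $\Tor_1(E_\fX,k)=(t^m)/(t^{m+1})$. So $E$ is a Cartier transform if and only if $p$ divides $m$. In particular, $\Tor_1$ need not vanish for a Cartier transform.
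\item \emph{Finiteness is needed in (d).} Let $X=\Spec k[t,x,y]$ with the divisor $t=0$, and
$$E_\fX=(t)/(t^2)\otimes_kH^2_{(x,y)}(k[x,y]),$$
where the second factor is viewed as a Frobenius pullback. Then $\Tor_0$ and $\Tor_1$ with every residue field vanish. But the residue on $E_\fX/tE_\fX=E_\fX$ is the identity.
\item \emph{Boundedness is needed.} Let $\fS=\Spf W\langle s\rangle$ with the divisor $s=0$, and $X=\Spec k[x,y]$ with $s=xy$ and the divisor $xy=0$. Then $A'=k[x^p,y^p,s]=k[v,w,s]/(vw-s^p)$. The matrix factorization
$$\begin{pmatrix}v&s\\s^{p-1}&w\end{pmatrix},\qquad\begin{pmatrix}w&-s\\-s^{p-1}&v\end{pmatrix}$$
gives an acyclic periodic complex $K'$ of free $A'$-modules. Let $K=A\otimes_{A'}K'$, the tensor product being taken termwise. As $A$ has finite global dimension, $K$ is K-flat. Its derived restrictions are thus computed termwise, and all its residues vanish. Its derived fibre at the origin is nonzero, so $K\ne0$. But $K_0=K'$ is acyclic, so $K$ is not induced and is not a Cartier transform.
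\end{enumerate}
\end{examples}

\section{Essential surjectivity}

\begin{parag}\label{proofC1}
\emph{Proof of Theorem \ref{C}(1).} We return to an arbitrary $X\to S$. In a chart, let $Y=(B,a,\beta')$ be an object of $\cA'$. Let $\mathfrak q$ be a prime of $B^\dagger/p$, and $x\in X$ its image under the morphism defined by $a$. Passing to $B^+$ shows that $x\in X^\circ$. Since $(e^q)^p=a(\alpha(q))$ modulo $p$, the description of $\Lambda_x$ in \ref{chart} gives
\begin{equation}\label{fixed}
I_\nu\subset\mathfrak q\iff\nu\text{ factors through }\Lambda_x.
\end{equation}

Suppose that $\Lambda_x=0$ on $X^\circ$. Then $I_\nu$ is the unit ideal for every $\nu\ne0$. By \ref{nakayama}, a graded $B^\dagger/p^n$-module which vanishes in degree zero is zero. Applying this to the kernel and cokernel of the counit, or to the cohomology of its cone, we see that every graded object is induced. So $C^*$ is an equivalence by \ref{main} and \ref{rho}.

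Suppose that $X$ is separated and that $\Lambda_x\ne0$ for some $x\in X^\circ$. Let $U\to X$ be an affine étale neighbourhood of $x$ with a chart. There is an object $Y$ of the category $\cA'$ of $U$ such that $\Spec B/p$ has a point above $x$. This point lifts to the integral extension $B^\dagger/p$. By \eqref{fixed}, $I_\nu$ is a proper ideal for some $\nu\ne0$. Choose $l\in L$ with $\nu(l)\ne0$. By \ref{line} and \ref{criterion}(1), $\cL_l(Y^\dagger)$ is not induced.

For every object $\fT$ of $\ul\cE(X/\fS)$, the formal scheme $\fT_U$ is affine because $X$ is separated. So $E_\fT=(\cL_l)_{\fT_U}$ defines a crystal of flat modules on $X$, which is also a derived crystal. The diagonal of $U$ over $X$ is open and closed, so $\cL_l$ is a direct summand of the restriction of $E$ to $U$. Direct summands of induced objects are induced. Hence $E$ is not a Cartier transform. \qed
\end{parag}

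\begin{parag}\label{proofC2}
\emph{Proof of Theorem \ref{C}(2).} By \ref{stack}, both categories are abelian and evaluation in smooth charts is exact. We show that $\cC_n(X'/\fS)$ has the following property and that $\ul\cC_n(X/\fS)$ does not:
\begin{itemize}
\item[$(*)$] All composition factors of an indecomposable object of finite length are isomorphic.
\end{itemize}

A quasi-coherent $\Ox_{X'}$-module $N$ defines a crystal $\iota N:(\fT,u)\mapsto u^*N$. In a smooth chart, a crystal killed by $p$ is an $A'$-module with a linear action of $\G_a^d$, and $\iota$ is the fully faithful functor giving the trivial action. The invariants form the largest subobject in the image of $\iota$. They commute with étale localization, so they glue. They are nonzero for a nonzero crystal, since $\G_a^d$ is unipotent.

A simple crystal is killed by $p$, so it is of the form $\iota N$ with $N$ simple. As $X'$ is locally noetherian, $N=k(x')$ for a closed point $x'$. Two non-isomorphic simple crystals thus have disjoint supports, and every extension between them splits. This implies $(*)$.

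The set where $\Lambda_x\ne0$ is closed, being locally the union of the $Z(\partial_\nu)$ for $\nu\neq0$. Choose a closed point $x$ in it, and put $x'=F(x)$ and $E=C^*\iota k(x')$. By Theorem \ref{A}, $\operatorname{End}(E)=k(x')$, so $E$ is indecomposable. Choose a smooth chart with a single point above $x$, and let $k'$ be the residue field of the corresponding point of $\Spec A'$. Evaluation in this chart is faithful on crystals supported at $x$. It sends $E$ to the finite $k'$-algebra
$$D=k'\otimes_{\Z[Q']}\Z[Q].$$
So $E$ has finite length. The length of the degree zero part is additive in exact sequences, and it equals $1$ for $E$. If $(*)$ held, $E$ would therefore be simple.

The sections of $\cM_X$ which are not invertible at $x$ generate a proper ideal of $F^*k(x')$. In any smooth chart it is generated by monomials near each point above $x$, so it is stable under $\G$. It thus defines a proper subcrystal of $E$. Its value in our chart contains $D_\chi$ for any $\chi\in\Lambda$ with nonzero image in $\Lambda_x$. Now $Q\to\Lambda$ is surjective and $Q$ is integral, so $\Z[Q]_\chi$ is a faithful finitely generated $\Z[Q']$-module. Hence $D_\chi\ne0$, and $E$ is not simple. \qed
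\end{parag}

\begin{thebibliography}{99}
\bibitem{Alp} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).
\bibitem{Bar} M. Barz, \emph{Logarithmic de Rham stacks and non-abelian Hodge theory}, arXiv:2512.04300.
\bibitem{F1} S. Fersi, \emph{Local logarithmic Cartier transform}, arXiv:2609.25172.
\bibitem{F2} S. Fersi, \emph{A topos-theoretic approach to the logarithmic Cartier transform}, arXiv:2609.27549.
\bibitem{F3} S. Fersi, \emph{Indexed logarithmic Cartier transform}, arXiv:2610.07543.
\bibitem{F4} S. Fersi, \emph{Lifting the local logarithmic Cartier transform modulo $p^n$}, arXiv:2611.20395.
\bibitem{Kat} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.
\bibitem{Lor} P. Lorenzon, \emph{Indexed algebras associated to a log structure and a theorem of $p$-descent on log schemes}, Manuscripta Math. 101 (2000).
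\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies 170, 2009.
\bibitem{SAG} J. Lurie, \emph{Spectral Algebraic Geometry}, 2018 version.
\bibitem{Nev} T. Nevins, \emph{Descent of coherent sheaves and complexes to geometric invariant theory quotients}, J. Algebra 320 (2008).
\bibitem{Og94} A. Ogus, \emph{$F$-crystals, Griffiths transversality, and the Hodge decomposition}, Astérisque 221 (1994).
\bibitem{Og18} A. Ogus, \emph{Lectures on Logarithmic Algebraic Geometry}, Cambridge Univ. Press, 2018.
\bibitem{OV} A. Ogus and V. Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IHÉS 106 (2007).
\bibitem{Oy} H. Oyama, \emph{PD Higgs crystals and Higgs cohomology in characteristic $p$}, J. Algebraic Geom. 26 (2017).
\bibitem{Ryd} D. Rydh, \emph{A generalization of Luna's fundamental lemma for stacks with good moduli spaces}, arXiv:2008.11118.
\bibitem{Sch} D. Schepler, \emph{Logarithmic nonabelian Hodge theory in characteristic $p$}, arXiv:0802.1977.
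\bibitem{Ter} G. Terentiuk, \emph{Ogus--Vologodsky equivalence via stacks}, arXiv:2604.04317.
\bibitem{Xu} D. Xu, \emph{Lifting the Cartier transform of Ogus--Vologodsky modulo $p^n$}, Mém. Soc. Math. Fr. 163 (2019).
\end{thebibliography}

\end{document}
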